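# A short proof of the spectral theorem for supersymmetric oscillators on singular warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayasinghe showed that the Witten-deformed de Rham and Dolbeault complexes of a singular multiply warped product have a separated, supersymmetric eigenbasis, provided that a family of singular Sturm–Liouville problems has discrete spectrum. We give a short proof based on one chain homotopy and the Cauchy–Schwarz inequality. It needs no ansatz, no computation of boundary conditions and no Sturm–Liouville theory. The discreteness hypothesis is needed only for the zero modes of the link, and we verify it directly for all power-law metrics.

## 1. Introduction

Let $Z=Z_1\times\dots\times Z_m$ be a product of closed connected Riemannian manifolds $(Z_j,g_j)$ of positive dimension. Give $X=(0,1)\times Z$ the metric
$$g=dx^2+\sum_j f_j(x)^2g_j,\qquad 0<f_j\in C^\infty(0,1],\qquad \lim_{x\to0}f_j(x)=0 .$$
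The main theorem of [J] (Theorem 1.2, restated as Theorem 6.1) concerns the twisted, Witten-deformed de Rham and Dolbeault complexes on $X$. Under a hypothesis called *discrete type*, it says three things. The Laplacian $\Delta_\varepsilon$ has a separated eigenbasis, $\Delta_\varepsilon+\Delta_Z$ has discrete spectrum, and the differential pairs co-exact with exact eigensections.

**Previous work.**

- Cheeger [C] treated cones by sorting eigenforms into six types, each governed by a scalar equation.
- For horns ($m=1$, $f_1=x^c$, $c>1$), Lesch and Peyerimhoff [LP] split off the harmonic forms of the link and constructed a parametrix for the rest. Spreafico [S] obtained a spectral resolution from irregular singular Sturm–Liouville theory.
- Kuz'minov and Shvedov [KS] studied compact solvability of $d$ on warped products by splitting the de Rham complex into orthogonal subcomplexes.
- Álvarez López, Calaza and Franco [AC, ACF] treated the deformed de Rham complex for $c\le1$, using the Dunkl oscillator and its perturbations. The deformed Dolbeault complex on cones is treated in [J2].

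The only proof of the general statement that I know is the one in [J]. It extends Cheeger's six types to each complex and works out the scalar equations and boundary conditions type by type. It assumes that all these scalar problems are discrete, and verifies this for $f_j=x^{c_j}$ by appeal to [ACF].

**What is new.** We replace that analysis by one inequality. On a mode where the Laplacian of $Z_j$ has eigenvalue $\tau_j^2>0$, the deformed Dirac operator $D$ satisfies
$$\tau_j\|u\|^2\le\|f_ju\|\,\|Du\| . \tag{$*$}$$
Since $f_j\to0$, the spectrum on that mode is automatically discrete. One argument covers both complexes, all four domains and all radial deformations. It weakens the hypothesis of [J] to one that is necessary and sufficient. It also covers coupled modes that the six types miss when $m\ge2$.

Using the codifferential of the link as a chain homotopy is classical in $L^2$-cohomology; see Zucker [Z]. Here we use it to obtain compactness.

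The proof is Section 3, and Section 4 treats power laws. Section 5 is not needed for either. It matches our statement with that of [J], where three phrases would be false if read literally and an assumption on the coefficient bundle is tacit.

## 2. Statement

### The complexes

Let $E$ be a Hermitian bundle with a unitary connection $\nabla$ whose curvature has no mixed components between different factors of $(0,1]\times Z_1\times\dots\times Z_m$. Radial parallel transport identifies $(E,\nabla)$ with a pull-back from $Z$. We write $\{\cdot,\cdot\}$ for the anticommutator.

**(dR)** The connection is flat, $H=L^2\Omega^\bullet(X;E)$ and $P=d^\nabla$. Put
$$\mathcal F=\Lambda T^*Z\otimes E,\qquad e=dx,\qquad b_j=d^\nabla_{Z_j},\qquad N=0 .$$

**(Dol)** The coordinate $t=\int_1^x dy/f_1(y)$ embeds $X$ in $(\mathbb R_t\times Z_1)\times Z_2\times\dots\times Z_m$. The complex structure $J$ is a product of complex structures on these $m$ factors, orthogonal for $dt^2+g_1,g_2,\dots,g_m$. It is invariant under translation in $t$, and the Reeb field $V=J\partial_t$ is a Killing field of $Z_1$. Proposition 5 shows that every Kähler metric $g$ of the above form is of this kind.

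Here $E$ is holomorphic with Chern connection $\nabla$, $H=L^2\Omega^{0,\bullet}(X;E)$ and $P=\sqrt2\,\bar\partial_E$. Let $\mathcal F\to Z$ be the bundle of $E$-valued $(0,\bullet)$-forms annihilated by $\iota_{\partial_t}$ and $\iota_V$. Let $b_j$ be the $\mathcal F$-component of $\sqrt2\,d^\nabla_{Z_j}$. With $\eta=g_1(V,\cdot)$ and $\mathcal L_Y=\{d^\nabla,\iota_Y\}$, put
$$e=(dx-if_1\eta)/\sqrt2,\qquad N=-i\mathcal L_V .$$

In both cases $\mathcal F$ is graded by the *multidegree* $\kappa=(\kappa_1,\dots,\kappa_m)$, where $\kappa_j$ is the form degree along $Z_j$. The operator $b_j$ raises $\kappa_j$ by one. With $\dagger$ denoting the formal adjoint on $Z$, set
$$\Box_j=\{b_j,b_j^\dagger\},\qquad \Delta_Z=\sum_j\Box_j+N^2,\qquad F_\kappa=\prod_j f_j^{\dim Z_j-2\kappa_j}.$$
The principal symbol of $\Delta_Z$ is $|\xi|^2$. In case (dR) it is the Hodge Laplacian of $Z$.

Every form is uniquely $\alpha(x)+e\wedge\gamma(x)$, where $\alpha(x)$ and $\gamma(x)$ are sections of $\mathcal F$. The derivative $\partial_x$ and operators on $Z$ act on $\alpha$ and $\gamma$, with the convention that odd operators anticommute with $e\wedge$.

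### Domains

Fix $\varepsilon\ge0$ and any real $h\in C^\infty(0,1]$, and put $P_\varepsilon=\exp(-\varepsilon h)P\exp(\varepsilon h)$. Let $\mathcal D_{\max}=\{u\in H:P_\varepsilon u\in H\}$, and let $\mathcal D_{\min}$ be the graph closure of $C_c^\infty$. Choose a smooth $\chi(x)$ equal to $1$ near $0$ and to $0$ near $1$.

The domain of $P_\varepsilon$ is obtained from $\mathcal D_{\max}$ by imposing neither, one or both of the conditions
$$\chi u\in\mathcal D_{\min},\qquad (1-\chi)u\in\mathcal D_{\min}.$$
These are the four domains of [J]: minimal or maximal at the tip, and generalized Dirichlet or Neumann at $x=1$. Each defines a Hilbert complex.

For any Hilbert complex [BL], the operator $D=P_\varepsilon+P_\varepsilon^*$ is self-adjoint on $\mathcal D(P_\varepsilon)\cap\mathcal D(P_\varepsilon^*)$, and $\|Du\|^2=\|P_\varepsilon u\|^2+\|P_\varepsilon^*u\|^2$. The Laplacian $\Delta_\varepsilon=D^2$ preserves degree. *Discrete* means having compact resolvent.

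### The hypothesis and the theorem

A *zero mode* is a section $\phi\ne0$ of $\mathcal F$, of pure multidegree $\kappa$, with $N\phi=\nu\phi$ and $\Box_j\phi=0$ for all $j$. In case (dR) it is a harmonic form on $Z$.

Step 2 below shows that the forms $v(x)\phi+w(x)\,e\wedge\phi$ make up an orthogonal summand of the complex. On it, $P_\varepsilon$ is a closed realization $A_\phi$ of $\partial_x+\varepsilon h'-\nu/f_1$ in $L^2(F_\kappa\,dx)$.

> **(D)** For every zero mode $\phi$, the restriction $A_\phi^*A_\phi$ of $\Delta_\varepsilon$ to the forms $v(x)\phi$ is discrete.

"Discrete type" in [J] asks this of the Sturm–Liouville restrictions of all six types, with their induced domains. Condition (D) asks it only of the type called $E$ there.

For $I=\{j_1<\dots<j_r\}$ write $b_I=b_{j_1}\cdots b_{j_r}$, with $b_\emptyset=1$.

**Theorem.** *Assume* (D). *There are joint eigensections $\phi_n$ $(n\in\mathbb N)$ of $\Box_1,\dots,\Box_m,N$, with $\Delta_Z\phi_n=\mu_n^2\phi_n$, such that the following hold.*

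1. *$H$ has an orthonormal basis $\{\psi_{n,k}\}_{n,k\in\mathbb N}$ of forms of pure degree,*
$$\psi_{n,k}=u_{n,k}\,\phi_n,\qquad u_{n,k}=\sum_{I\subset\{1,\dots,m\}}\big(v_I(x)+w_I(x)\,e\wedge\big)\,b_I ,$$
*with $\Delta_\varepsilon\psi_{n,k}=\lambda_{n,k}^2\psi_{n,k}$ and $\Delta_Z\psi_{n,k}=\mu_n^2\psi_{n,k}$. Here $v_I,w_I$ are smooth functions on $(0,1)$ depending on $n,k$.*

2. *$\Delta_\varepsilon+\Delta_Z$ is self-adjoint and discrete on $\mathcal D(\Delta_\varepsilon)\cap\mathcal D(\Delta_Z)$, with eigenvalues $\lambda_{n,k}^2+\mu_n^2$. In case* (dR) *this domain equals $\mathcal D(\Delta_\varepsilon)$, and $\Delta_\varepsilon$ itself is discrete.*

3. *If $\psi_{n,k}$ is co-exact and $\lambda_{n,k}>0$, then $\lambda_{n,k}^{-1}P_\varepsilon\psi_{n,k}$ is an exact member of the basis, with the same eigenvalues for $\Delta_\varepsilon$ and $\Delta_Z$.*

*Conversely, if $\Delta_\varepsilon+\Delta_Z$ is discrete, then* (D) *holds.*

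## 3. Proof

### Step 1. The complex in radial coordinates

**Lemma 1.** *The operator $N$ is formally self-adjoint and preserves multidegree, and*
$$P_\varepsilon=e\wedge\big(\partial_x+\varepsilon h'-N/f_1\big)+\sum_jb_j, \tag{1}$$
$$\{b_i,b_j\}=0,\qquad \{b_i,b_j^\dagger\}=\delta_{ij}\Box_j,\qquad [N,b_j]=0, \tag{2}$$
$$\|\alpha+e\wedge\gamma\|^2=\sum_\kappa\int_0^1\big(\|\alpha_\kappa\|_Z^2+\|\gamma_\kappa\|_Z^2\big)F_\kappa\,dx. \tag{3}$$

*Proof.* Formula (3) is read off from the metric. Formula (1) follows by conjugation from the case $\varepsilon=0$, which is immediate for (dR).

In case (Dol), the flow of $\partial_t$ is holomorphic, hence so is that of $V=J\partial_t$. As $V$ is also Killing and tangent to $Z_1$, the claims about $N$ follow. The form $de$ is purely imaginary and has no $(2,0)$-part, so $\bar\partial e=0$. It therefore suffices to check (1) on $\mathcal F$-valued $\alpha(x)$.

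The $\mathcal F$-component of $P\alpha$ is $\sum b_j\alpha$ by definition. For the other component, contract with the $(0,1)$-field $Y=\partial_t+iV$. We have $e(Y)=\sqrt2f_1$ and, comparing types,
$$\iota_Y\bar\partial_E\alpha=\mathcal L_Y\alpha=(f_1\partial_x-N)\alpha .$$
This proves (1).

The first and last identities in (2) are the components of $P^2=0$. For the middle one, $b_j$ and $b_j^\dagger$ are odd operators built only from coefficients and covariant derivatives on $Z_j$, and covariant derivatives along different factors commute. ∎

### Step 2. Splitting into blocks

By (2), each $\Box_j$ and $N$ commute with all $b_i$ and $b_i^\dagger$. The eigenspaces of the elliptic operator $\Delta_Z$ are finite-dimensional and consist of smooth sections. Split them into joint eigenspaces, on which $\Box_j=\tau_j^2$ and $N=\nu$.

Consider one joint eigenspace. If $\tau_j=0$, then $b_j=b_j^\dagger=0$ on it. For $\tau_j>0$, the operators $p_j=b_jb_j^\dagger/\tau_j^2$ are commuting orthogonal projections. The map $b_j/\tau_j$ takes $\ker p_j=\ker b_j^\dagger$ isometrically onto $\operatorname{ran}p_j$, and commutes with the other $p_i$. Let $\phi$ run through an orthonormal basis of $\bigcap_j\ker b_j^\dagger$ whose members have pure multidegree. Then the nonzero vectors $b_I\phi$ form an orthogonal basis of the joint eigenspace.

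Enumerate all these $\phi$ as $\phi_n$. Then
$$L^2(Z;\mathcal F)=\bigoplus_n\mathcal E_n,\qquad \mathcal E_n=\operatorname{span}\{b_I\phi_n\},\qquad \mu_n\to\infty .$$
Each $\mathcal E_n$ is multigraded and invariant under $b_j$, $b_j^\dagger$ and $N$.

Let $H_n\subset H$ consist of the forms with $\alpha(x),\gamma(x)\in\mathcal E_n$. By (3), $H$ is the orthogonal sum of the $H_n$. The self-adjoint operator $\Delta_Z$ on $H$ equals $\mu_n^2$ on $H_n$. The projection $\Pi_n$ onto $H_n$ preserves $C_c^\infty$, and commutes there with $P_\varepsilon$ by (1).

The next lemma handles all the domains at once.

**Lemma 2.** *Let $T,S$ be bounded operators on $H$. Suppose that $T$ and $T^*$ preserve $C_c^\infty$, that $T\chi=\chi T$, and that $P_\varepsilon T=\pm TP_\varepsilon+S$ on $C_c^\infty$. Then $T$ preserves $\mathcal D(P_\varepsilon)$, and the identity holds there.*

*Proof.* For $\mathcal D_{\min}$, take graph limits. For $\mathcal D_{\max}$, let $P^t$ be the formal adjoint of $P_\varepsilon$. Transposing the identity gives $T^*P^tv=\pm P^tT^*v+S^*v$ for $v\in C_c^\infty$. Pairing with $u\in\mathcal D_{\max}$ gives
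$$\langle Tu,P^tv\rangle=\langle\pm TP_\varepsilon u+Su,v\rangle,$$
as required. Finally, $T$ commutes with $\chi$, so it preserves the two conditions defining the domain. ∎

Take $T=\Pi_n$ and $S=0$. It follows that $H_n$ reduces $P_\varepsilon$, and hence also $P_\varepsilon^*$, $D$ and $\Delta_\varepsilon$.

### Step 3. Each block is discrete

**Suppose that some $\tau_j>0$ on $\mathcal E_n$.** Put $T=b_j^\dagger\Pi_n$. Raising $\kappa_j$ by one divides $F_\kappa$ by $f_j^2$, so by (3) the adjoint of $T$ at each $x$ is $T^*=f_j^2b_j\Pi_n$. By (1) and (2),
$$\{T,T^*\}=\tau_j^2f_j^2\,\Pi_n,\qquad \{P_\varepsilon,T\}=\tau_j^2\,\Pi_n .$$
The first identity shows that $T$ is bounded, so by Lemma 2 the second holds on $\mathcal D(P_\varepsilon)$. For $u\in\mathcal D(D)\cap H_n$, the Cauchy–Schwarz inequality now gives
$$\tau_j^2\|u\|^2=\langle Tu,P_\varepsilon^*u\rangle+\langle P_\varepsilon u,T^*u\rangle\le\big(\|Tu\|^2+\|T^*u\|^2\big)^{1/2}\|Du\|=\tau_j\|f_ju\|\,\|Du\| .$$
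This is $(*)$.

On $H_n$ the operator $D$ acts as a finite system $\sigma\partial_x+M(x)$. Here $\sigma=e\wedge-(e\wedge)^*$ satisfies $\sigma^2=-1$, and $M$ is smooth on $(0,1]$. So the graph norm of $D$ controls the Sobolev norm of $H^1(\delta,1)$ for every $\delta>0$.

By Rellich's theorem, multiplication by $1_{x>\delta}f_j$ is compact from $\mathcal D(D)\cap H_n$ to $H_n$. Since $f_j(x)\to0$, these operators converge in norm to multiplication by $f_j$ as $\delta\to0$. That operator is therefore compact too.

Thus any graph-bounded sequence $(u_l)$ has a subsequence along which $f_ju_l$ is Cauchy. By $(*)$ applied to differences, $u_l$ is Cauchy along this subsequence. Hence $\mathcal D(D)\cap H_n$ embeds compactly in $H_n$, and $\Delta_\varepsilon$ is discrete on $H_n$.

**Suppose that all $\tau_j=0$.** Then $\phi_n$ is a zero mode, and $\Delta_\varepsilon|_{H_n}=A^*A\oplus AA^*$ with $A=A_{\phi_n}$. By polar decomposition, the two summands are unitarily equivalent off their kernels. Each kernel consists of solutions of a scalar first-order equation, so has dimension at most one. Hence
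$$A^*A\text{ is discrete}\iff AA^*\text{ is discrete}, \tag{4}$$
and both are discrete by (D).

### Step 4. Conclusion

Each $H_n$ is now the orthogonal sum of finite-dimensional graded eigenspaces of $\Delta_\varepsilon$. Their elements are smooth, since they solve a regular system of ordinary differential equations.

The operator $D$ preserves each eigenspace, hence so do its components $P_\varepsilon$ and $P_\varepsilon^*$ of degree $\pm1$. If the eigenvalue is $\lambda^2>0$, then $\lambda^{-2}P_\varepsilon^*P_\varepsilon$ and $\lambda^{-2}P_\varepsilon P_\varepsilon^*$ are complementary orthogonal projections, onto the co-exact and exact parts. The map $\lambda^{-1}P_\varepsilon$ takes the first part isometrically onto the second.

Choose orthonormal bases of pure degree in the kernel and in each co-exact part, and add the images of the latter under $\lambda^{-1}P_\varepsilon$. This proves items 1 and 3.

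The nonnegative operators $\Delta_\varepsilon$ and $\Delta_Z$ are diagonal in this basis, so their sum is self-adjoint on the intersection of their domains. Only finitely many $n$ have $\mu_n^2\le R$, and for each of them only finitely many $k$ have $\lambda_{n,k}^2\le R$. So the sum is discrete.

In case (dR), $(*)$ gives $\tau_j\le\lambda_{n,k}\sup f_j$. Hence $\mu_n^2=\sum\tau_j^2\le C\lambda_{n,k}^2$ with $C=\sum\sup f_j^2$, which gives the rest of item 2.

For the converse, any normalized zero mode $\phi$ may be taken as one of the $\phi_n$. Then $A_\phi^*A_\phi+\mu_n^2$ is an orthogonal summand of $\Delta_\varepsilon+\Delta_Z$. ∎

## 4. Power-law metrics need no hypothesis

**Proposition 3.** *Let $\phi$ be a zero mode, and put $a=\varepsilon h'-\nu/f_1-F_\kappa'/(2F_\kappa)$. If $a$ is bounded above or bounded below on $(0,1]$, then $A_\phi^*A_\phi$ is discrete.*

*Proof.* Conjugation by $F_\kappa^{1/2}$ turns $A_\phi$ into a closed realization $A$ of $\partial_x+a$ in $L^2(0,1)$. Suppose that $a$ is bounded below. The usual Volterra operator (compare [LP])
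$$Kw(x)=\int_0^x\exp\Big(-\int_y^xa\Big)w(y)\,dy$$
has a bounded integral kernel, so it is compact. It satisfies $(\partial_x+a)Kw=w$.

For $v\in\mathcal D(A)$, the function $v-KAv$ is annihilated by $\partial_x+a$. So the inclusion $\mathcal D(A)\to L^2$ is $KA$ plus a bounded operator of rank at most one. It is therefore compact, which means that $A^*A$ is discrete.

If $a$ is bounded above, apply this argument to $-A^*$, which is a realization of $\partial_x-a$, and use (4). ∎

**Corollary 4.** *If $h$ is bounded, then* (D) *does not depend on $\varepsilon$. If moreover $f_j=x^{c_j}$ with all $c_j>0$, then* (D) *holds, and the Theorem is unconditional.*

*Proof.* Multiplication by $\exp(\varepsilon h)$ is bounded and invertible. It preserves $C_c^\infty$, commutes with $\chi$, and intertwines $P_\varepsilon$ with $P_0$. So it identifies their domains and preserves compactness of $\mathcal D(A_\phi)\to L^2$.

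For power laws and $\varepsilon=0$ we have $a=-\nu x^{-c_1}-\mathrm{const}/x$. This has a limit in $[-\infty,\infty]$ as $x\to0$, so Proposition 3 applies. ∎

## 5. Comparison with the statement in [J]

### 5.1. The setting

In [J] the deformed domains are transported from the undeformed ones by the exponential of $\varepsilon h$, which is treated as an isomorphism of Hilbert complexes. This means that $h$ is bounded, and the proof of Corollary 4 shows that those domains are ours. We need no Morse or Hamiltonian condition on $h$.

An adapted complex structure is defined in [J, §2.1] by requiring $J$ to be parallel. The next proposition shows that (Dol) contains every such structure. It also visibly contains the non-Kähler Example 2.4 of [J].

**Proposition 5.** *If $(g,J)$ is Kähler, then $X$ is a metric cone or a surface of revolution. After regrouping the factors of $Z$, the structure $J$ is as in* (Dol).

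*Proof.* Suppose first that all $f_j''$ vanish identically. Then $g$ is a cone, and we regard $Z$ as a single factor with $f_1=x$. The Levi-Civita derivative of $\partial_t=x\partial_x$ is the identity, so $\partial_t$ preserves $J$. The derivative of $V=J\partial_t$ is $J$, which is skew, so $V$ is Killing.

Otherwise, say $f_1''(x_0)\ne0$. For $Y\ne0$ tangent to $Z_1$, the curvature endomorphism $R(\partial_x,Y)$ is $\pm(f_1''/f_1)\,\partial_x\wedge Y$. It commutes with $J$, so at $x=x_0$ the plane spanned by $\partial_x$ and $Y$ is $J$-invariant. Hence $Z_1$ is a circle, and $J\partial_x=\partial_\theta/f_1$ at $x_0$ for an arc length $\theta$. Both sides are radially parallel, so this holds for all $x$.

Let $\omega$ be the Kähler form, and let $Y,Y'$ be $x$-independent fields tangent to the other factors. Since $d\omega=0$,
$$\partial_x\big(\omega(Y,Y')\big)=d(f_1d\theta)(Y,Y')=0 .$$
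But $|\omega(Y,Y')|\le|Y||Y'|\to0$ as $x\to0$. So $\omega$ vanishes on the $J$-invariant subspace tangent to the other factors, and that subspace is zero. Thus $X$ is a surface and $V=\partial_\theta$. ∎

Our curvature condition on $E$ is automatic for flat bundles. For holomorphic bundles it is not stated in [J], but it is used there, in Remark 2.9 and in the computation of $D_X^2$ in §4.

Apart from smoothness and positivity, Steps 2–4 use only the ratios of the weights $F_\kappa$. So the metric of $E$ may also be multiplied by any smooth positive function of $x\in(0,1]$.

This covers $(p,\bullet)$-forms. The bundle $\Lambda^{p,0}$ splits orthogonally and holomorphically according to the degrees $p_j$ along the $m$ complex factors. On each summand, $g$ induces $\prod f_j^{-2p_j}$ times the metric induced by $dt^2+\sum g_j$. The Chern curvature of the latter has no mixed components. Indeed, that metric is a product, and its coefficients are independent of $z_0,\bar z_0$ in holomorphic coordinates with $\partial_{z_0}=\partial_t-iV$.

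In the Kähler Hamiltonian case, [J] also uses the symbol $\Delta_\varepsilon$ for what is $\Delta_\varepsilon+2\varepsilon N$ in our notation. Omitting our factor $\sqrt2$ would halve $\Delta_\varepsilon$. Neither change affects items 1 and 2. On $H_n$ the operator $N$ is a scalar $\nu$ with $|\nu|\le\mu_n$. So our basis diagonalizes $r\Delta_\varepsilon+sN+\Delta_Z$ for all $r>0$ and $s\in\mathbb R$, with eigenvalues tending to infinity. The pairing in item 3 preserves these eigenvalues.

### 5.2. Three phrases that cannot be read literally

**The product $u_{n,k}\phi_n$.** The eigenforms constructed in [J, §4.2] include $(v\,d_Z+v'\,dx\wedge)\phi$. So $u_{n,k}$ must be allowed to contain the link differential, as ours does.

A single product of a radial form and a link form fails already for the flat disc. There the $d\theta$-component of $\Delta(v(x)\phi(\theta)\,dx)$ is $-2v\phi'/x$, and the $dx$-component of $\Delta(v\phi\,d\theta)$ is $2v\phi'/x^3$. So every product eigenform of degree one is rotation invariant.

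**The operator $\Delta_Z$ in the Dolbeault case.** We take the transverse Laplacian plus $N^2$, in line with the use of $\Delta_Z$ in the proof of [J, Proposition 6.5]. The Hodge Laplacian of $Z$ cannot be meant. On the ball in $\mathbb C^2$, a radial function $v$ has Hodge eigenvalue $0$ on the link. But $\bar\partial v=\frac12v'(dx-ix\eta)$, and $\eta$ has Hodge eigenvalue $4$ on $S^3$, so item 3 would fail.

**"The same domain" in item 2.** For (dR) we proved this literally. For (Dol) it can only mean the same boundary conditions. The $\bar\partial$-Neumann domain on the disc contains every $L^2$ holomorphic function, and $\Delta_Z=-\partial_\theta^2$ does not map all of these into $L^2$.

### 5.3. Cheeger's six types

If at most one $\tau_j$ is nonzero, as always happens when $m=1$, the six types come out of our proof. A zero-mode block consists of forms $v\phi$ and $w\,e\wedge\phi$, which give types $E$ and $O$.

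A block with exactly one $\tau_j>0$ occupies three consecutive degrees, and has no kernel by $(*)$. Its bottom and top eigenforms are $v\phi$ and $w\,e\wedge b_j\phi$, of types 1 and 4. By Step 4, the middle ones are their images under $P_\varepsilon$ and $P_\varepsilon^*$, of types 2 and 3.

With two nonzero $\tau_j$ the ansatz can fail. Take $g=dx^2+x^2d\theta_1^2+x^4d\theta_2^2$ and the co-exact eigenform $\phi=\exp(i\theta_1+i\theta_2)(d\theta_1-d\theta_2)$ of the torus. The $dx$-component of $\Delta(v\phi)$ is
$$-i\,(x^{-2}-x^{-4})'\,v\,\exp(i\theta_1+i\theta_2),$$
so no nonzero type 1 form $v\phi$ is an eigenform. Inequality $(*)$ does not require the radial system to decouple, and covers these modes with no extra work.
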